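\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\vint}{\frac1{2\pi i}\int_{-i\infty}^{i\infty}}

\begin{document}

\title[A short proof of the fractional Brownian spectral asymptotics]
{A short proof of the exact asymptotics in the eigenproblem for the fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chigansky and Kleptsyna found the second order asymptotics of the eigenvalues of the fractional Brownian covariance
operator, along with a uniform approximation of its eigenfunctions. We give a short self-contained proof of their
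theorem for all Hurst exponents $H\in(0,1)$. It rests on two elementary facts: the frequency of the $n$-th
eigenfunction lies between $(n-1)\pi$ and $n\pi$, and every normalized eigenfunction equals $\pm\sqrt{2H+1}$ at the
right endpoint. With these at hand, it is enough to estimate a given eigenfunction. No solutions have to be
constructed, counted or continued in $H$.
\end{abstract}

\maketitle

\section{Introduction}

The Karhunen--Lo\`eve expansion of a centered process on $[0,1]$ with covariance function $R$ is built from the
solutions of the eigenproblem
\begin{equation}\label{eig}
(K\varphi)(x):=\int_0^1R(x,y)\varphi(y)\,dy=\lambda\varphi(x),\qquad x\in[0,1].
\end{equation}
For the standard Brownian motion, two differentiations turn \eqref{eig} into an ordinary differential equation,
which gives
\begin{equation}\label{Bm}
\lambda_n=\nu_n^{-2},\qquad \varphi_n(x)=\sqrt2\sin\nu_nx,\qquad \nu_n=(n-\tfrac12)\pi .
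\end{equation}
No such formulas are known for the fractional Brownian motion (fBm), whose covariance is
$$
R(x,y)=\tfrac12\big(x^{2H}+y^{2H}-|x-y|^{2H}\big),\qquad x,y\ge0,\quad H\in(0,1).
$$

The leading asymptotic term of its eigenvalues was found by Bronski \cite{Br}, see also \cite{LP,NN}. The second term
and the asymptotics of the eigenfunctions are due to Chigansky and Kleptsyna \cite[Theorem 2.1]{CK}, whose method goes
back to Ukai \cite{U} and Pal'tsev \cite{P}. Working separately with $H>\frac12$ and $H<\frac12$, they show that
\eqref{eig} is equivalent to a system of four integral equations and one algebraic equation. They prove that this
system is solvable, and then match its solutions with the ordered eigenvalues by continuation in $H$, which requires
estimates uniform in $H$. The later treatments of general boundary conditions \cite{N19} and of higher order
problems \cite{CKNR} follow the same scheme.

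In this paper we prove the same theorem without most of these steps. Specifically,

\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item a min-max argument locates the $n$-th eigenvalue in advance, so that the equivalence, the solvability of the
system and the continuation in $H$ all become unnecessary;
\item self-similarity gives the exact value of $\varphi_n(1)^2$, which settles the normalization;
\item the Laplace transform of an eigenfunction is computed directly from the spectral density of the fBm, for all $H$
at once, with no auxiliary differential equations or singular integrals.
\end{enumerate}

From \cite{CK} we keep the idea of factorizing the symbol, the resulting integral relations with kernel $1/(t+z)$ and
the contraction behind their estimate, and the inversion contour. All of these are derived anew below.
Items (a) and (b) have precedents in the theory of the fractional Laplacian. The comparison of quadratic forms used in
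(a) is of the kind proved by Musina and Nazarov \cite{MN} and Nazarov \cite{N21}, see also Kwa\'snicki and
Wszo\l a \cite{KW}. Zhang \cite{Z} used it to locate the eigenvalues of the fractional Laplacian on an interval.
Item (b) is an identity of Pohozaev type, cf.\ \cite{RS}, and an identity of this type was used in \cite{FGMP} to prove
simplicity of eigenvalues. The companion theorem of \cite{CK} on the fractional noise is not considered here.

\subsection{Frequently used notations}
Principal branches are used for all powers, and $\Pi:=\{z\ne0:\Re z\ge0\}$. Note that $|t+z|\ge\max(t,|z|)$ for $t>0$ and
$z\in\Pi$. The limits of a function $G$ at $t>0$ from above and below are denoted by $G^\pm(t)$, and
$$
[G](t):=\frac{G^+(t)-G^-(t)}{2\pi i}.
$$
Suppose that in each of the two quadrants of $\Pi$ the function $G$ is holomorphic, apart from finitely many interior
poles, and is continuous up to the boundary away from the origin. If $zG(z)\to0$ as $z\to0$ and as $z\to\infty$,
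the residue theorem in the two quadrants gives
\begin{equation}\label{fold}
\vint G(z)\,dz=\int_0^\infty[G](t)\,dt-\sum\Res G .
\end{equation}
By Jordan's lemma, the condition at infinity can be replaced with $e^{xz}G(z)\to0$ for some $x>0$.
This formula is our main tool.

\section{The main results}

Set $\kappa=\sin(\pi H)\Gamma(2H+1)$ and
$$
a=2H+1\in(1,3),\qquad \beta=\pi\big(H-\tfrac12\big)\in\big(-\tfrac\pi2,\tfrac\pi2\big),\qquad
\omega=\frac\beta a,\qquad \ell=\tan\omega .
$$
For $t>0$ and $z\in\mathbb C\setminus(-\infty,0]$ define
$$
\theta(t)=\arg\big(1+e^{i\beta}t^{-a}\big),\qquad
Y(z)=\exp\Big(\frac1\pi\int_0^\infty\frac{\theta(t)}{t+z}\,dt\Big),\qquad
\rho(t)=\frac{Y(t)\sin\theta(t)}{t\,|1+e^{i\beta}t^{-a}|}.
$$
Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $K$, counted with multiplicities. They are positive by
\eqref{form} below, and we define the frequencies $\nu_n>0$ through
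$$
\lambda_n=\kappa\,\nu_n^{-a}.
$$

\begin{thm}[Chigansky and Kleptsyna]\label{main} Let $H\in(0,1)$.

\medskip\noindent
{\bf 1.} The frequencies satisfy
\begin{equation}\label{nun}
\nu_n=\Big(n-\frac12\Big)\pi-\frac\beta2+\omega+O(n^{-1}),\qquad n\to\infty.
\end{equation}

\noindent
{\bf 2.} With a suitable choice of signs, the normalized eigenfunctions have the form
\begin{multline}\label{phin}
\varphi_n(x)=\sqrt2\sin\Big(\nu_nx+\frac\beta4-\omega\Big)\\
+\frac{\sqrt a}\pi\int_0^\infty\rho(t)\Big(e^{-x\nu_nt}\frac{t-\ell}{\sqrt{1+\ell^2}}-(-1)^ne^{-(1-x)\nu_nt}\Big)dt
+\nu_n^{-1}r_n(x),
\end{multline}
where $|r_n(x)|\le C$ for all $n\ge1$ and $x\in[0,1]$, and $C$ depends only on $H$.

\medskip\noindent
{\bf 3.} With the same signs,
\begin{equation}\label{ave}
\varphi_n(1)=(-1)^{n-1}\sqrt a\qquad\text{and}\qquad
\int_0^1\varphi_n(x)\,dx=\sqrt{\frac a{1+\ell^2}}\;\nu_n^{-1}\big(1+O(n^{-1})\big).
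\end{equation}
\end{thm}

\begin{rem}\

\smallskip\noindent
a) In the notation of \cite{CK}, $\ell=\ell_H$, $\omega=\arcsin\big(\ell_H/\sqrt{1+\ell_H^2}\big)$ and $\rho=\rho_0$.
The value $\varphi_n(1)$ is obtained there up to a factor $1+O(n^{-1})$, while here it is exact.

\smallskip\noindent
b) Formula (2.6) in \cite{CK} for the average is printed with a minus sign and without the factor $1+O(n^{-1})$.
It has to be read as in \eqref{ave}. The sign is confirmed by \eqref{Bm}. The factor is implicit in \cite{CK}, where the
eigenfunctions are normalized only asymptotically, and it cannot be omitted. Indeed,
$\lambda_1\ge\langle K1,1\rangle=1/(2H+2)$ implies $\nu_1\to0$ as $H\to1$, whereas $|\int_0^1\varphi_1|\le1$.
\end{rem}

The two facts that shorten the proof are not asymptotic and may be of independent use.

\begin{prop}\label{apriori} Let $H\in(0,1)$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
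\item For all $n\ge1$, we have $(n-1)\pi\le\nu_n\le n\pi$.
\item Every real eigenfunction satisfies $\varphi(1)^2=(2H+1)\|\varphi\|_2^2$. In particular, all eigenvalues are simple.
\end{enumerate}
\end{prop}

\section{The proof outline}

\noindent
{\em 1) A priori information.} Proposition \ref{apriori} is proved in Section \ref{sec-prop} by real variable arguments.
After that we fix $n$ and work with the eigenfunction $\varphi_n$ only.

\smallskip\noindent
{\em 2) The Laplace transform.} Multiplied by an explicit symbol $\Lambda$, the transform of the eigenfunction splits
into two terms, one for each endpoint (Lemma \ref{lem-L}).

\smallskip\noindent
{\em 3) The main estimate.} The function $Y$ is a Wiener--Hopf factor of the symbol (Lemma \ref{lem-Y}). After division
by $Y$, the two terms are within $O(\nu_n^{-1})$ of explicit polynomials (Lemma \ref{lem-S}).

\smallskip\noindent
{\em 4) Inversion and asymptotic analysis.} The same two terms determine the eigenfunction (Lemma \ref{lem-inv}).
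They must cancel at the zero of the symbol, which gives $\nu_n$ modulo $\pi$ up to $O(\nu_n^{-1})$.
Step 1 then selects the multiple of $\pi$ and the amplitude.

\section{Proof of Proposition \ref{apriori}}\label{sec-prop}

The classical integral $\int_\Real(1-\cos\xi x)|\xi|^{-a}d\xi=\pi|x|^{2H}/\kappa$ yields the spectral representation
\begin{equation}\label{spec}
R(x,y)=\frac\kappa{2\pi}\int_\Real(e^{i\xi x}-1)(e^{-i\xi y}-1)|\xi|^{-a}d\xi .
\end{equation}
Hence for real nonzero $g\in L^2(0,1)$, with $\widehat g(\xi)=\int_0^1e^{-i\xi x}g(x)dx$,
\begin{equation}\label{form}
\mathcal E(g):=\kappa^{-1}\langle Kg,g\rangle=\frac1{2\pi}\int_\Real|\widehat g(\xi)-\widehat g(0)|^2|\xi|^{-a}d\xi>0 .
\end{equation}

\subsection{Location of the frequencies}
In view of \eqref{Bm}, assume $H\ne\frac12$. Let $s_k(x)=\sqrt2\sin k\pi x$ and $c_k(x)=\sqrt2\cos k\pi x$, $k\ge1$.
Given a finite signed measure $\eta$ on $[0,1]$ and $t>0$, maximize
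$$
2\langle\eta,u\rangle-\int\big(u'^2+t^2u^2\big)dx,\qquad \langle\eta,u\rangle:=\int u\,d\eta,
$$
over the Sobolev spaces $W^{1,2}_0(0,1)$, $W^{1,2}(\Real)$ and $W^{1,2}(0,1)$, integrating over the respective domain.
Extension by zero and restriction to $(0,1)$ show that the three maxima are nondecreasing in this order.
Computing them by sine series, Fourier transform and cosine series, we get
$$
\sum_{k\ge1}\frac{\langle\eta,s_k\rangle^2}{(k\pi)^2+t^2}\le
\frac1{2\pi}\int_\Real\frac{|\widehat\eta(\xi)|^2}{\xi^2+t^2}\,d\xi\le
\frac{\langle\eta,1\rangle^2}{t^2}+\sum_{k\ge1}\frac{\langle\eta,c_k\rangle^2}{(k\pi)^2+t^2}.
$$
For $p\in(0,2)$ the integral $\int_0^\infty t^{1-p}(\xi^2+t^2)^{-1}dt$ is a constant multiple of $|\xi|^{-p}$. Therefore
\begin{equation}\label{DN}
\sum_{k\ge1}\frac{\langle\eta,s_k\rangle^2}{(k\pi)^p}\le
\frac1{2\pi}\int_\Real\frac{|\widehat\eta(\xi)|^2}{|\xi|^p}\,d\xi\le
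\sum_{k\ge1}\frac{\langle\eta,c_k\rangle^2}{(k\pi)^p},
\end{equation}
where the second inequality requires $\langle\eta,1\rangle=0$.

If $H<\frac12$, take $p=a$ and $\eta=g\,dx-\langle g,1\rangle\delta_0$, so that the middle term equals $\mathcal E(g)$.
Since $s_k(0)=0$, for $n\ge1$ and $n\ge2$ respectively we obtain
\begin{equation}\label{minmax}
\mathcal E(g)\ge(n\pi)^{-a}\|g\|_2^2\quad\text{for }g\in V,\qquad
\mathcal E(g)\le((n-1)\pi)^{-a}\|g\|_2^2\quad\text{for }g\perp V',
\end{equation}
with $V=\operatorname{span}(s_1,\dots,s_n)$ and $V'=\operatorname{span}(1,c_1,\dots,c_{n-2})$.

If $H>\frac12$, take $p=a-2$ and let $\eta$ have the density $\int_x^1g(y)dy$. Then
$|\xi\widehat\eta(\xi)|=|\widehat g(\xi)-\widehat g(0)|$, so the middle term in \eqref{DN} is again $\mathcal E(g)$. Moreover,
$$
k\pi\langle\eta,s_k\rangle=\sqrt2\langle g,1\rangle-\langle g,c_k\rangle,\qquad
k\pi\langle\eta,c_k\rangle=\langle g,s_k\rangle,\qquad \langle\eta,1\rangle=\langle g,x\rangle .
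$$
Thus \eqref{minmax} holds with $V=\operatorname{span}(c_1,\dots,c_n)$ and $V'=\operatorname{span}(x,s_1,\dots,s_{n-2})$.

In both cases $\dim V=n$ and $\dim V'=n-1$, and (i) follows by the min-max principle.

\subsection{The endpoint value}
Extend $\varphi$ continuously to $[0,\infty)$ by means of \eqref{eig}. Since $R$ is homogeneous of degree $a-1$, for $T>1$
$$
\int_0^TR(x,y)\varphi(y/T)\,dy=T^a\lambda\varphi(x/T).
$$
Multiply by $\varphi(x)$, integrate over $x\in[0,1]$ and use \eqref{eig} on the left. After rearranging, this gives
$$
\int_1^T\varphi(y)\varphi(y/T)\,dy=(T^a-1)\int_0^1\varphi(x)\varphi(x/T)\,dx .
$$
Dividing by $T-1$ and letting $T\downarrow1$, we get $\varphi(1)^2=a\|\varphi\|_2^2$. An eigenspace of dimension greater than
one would contain a nonzero function vanishing at $1$, so the eigenvalues are simple. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Factorization of the symbol}
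For $z\notin\Real$ let
$$
\sigma(z)=(-z^2)^{-a/2}\qquad\text{and}\qquad\Lambda(z)=1-\sigma(z).
$$
These functions are even, $\sigma(i\xi)=|\xi|^{-a}$ and $\Lambda^\pm(t)=1+e^{\pm i\beta}t^{-a}\ne0$. Consequently,
\begin{equation}\label{jumps}
[\sigma](t)=-\frac{\sin\beta}\pi\,t^{-a}\qquad\text{and}\qquad\Big[\frac Y{z\Lambda}\Big](t)=-\frac{\rho(t)}\pi .
\end{equation}
Since $\frac a2|\arg(-z^2)|<2\pi$, the only zeros of $\Lambda$ are $\pm i$, and $z\Lambda'(z)=a$ at both of them.

\begin{lem}\label{lem-Y}\

\smallskip\noindent
a) $Y(z)Y(-z)=z^2\Lambda(z)/(1+z^2)$ for $z\notin\Real$.

\smallskip\noindent
b) $Y(\pm i)=\sqrt{a/2}\,e^{\mp i\beta/4}$.

\smallskip\noindent
c) In $\Pi$, we have $z^{\beta/\pi}Y(z)\to1$ as $z\to0$ and $Y(z)=1+\ell/z+o(1/z)$ as $z\to\infty$.
\end{lem}

\begin{proof}
a) The right hand side is even and holomorphic, has no zeros and tends to $1$ at infinity. Its logarithm $M$,
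normalized in each half-plane by $M(\infty)=0$, is even, grows at most logarithmically at the origin and satisfies
$[M]=\theta/\pi$. For $z$ inside either quadrant of $\Pi$, apply \eqref{fold} to the odd function
$w\mapsto M(w)\big(\frac1{w+z}+\frac1{w-z}\big)$:
$$
0=\frac1\pi\int_0^\infty\theta(t)\Big(\frac1{t+z}+\frac1{t-z}\Big)dt-M(z).
$$
The claim follows by analytic continuation.

b) Letting $z\to i$ in a) gives $|Y(i)|^2=a/2$. For the argument we use, as in \cite{CK}, the symmetry
\begin{equation}\label{sym}
\theta(t)+\theta(1/t)=\beta,
\end{equation}
which holds because $(1+e^{i\beta}t^{-a})(1+e^{i\beta}t^a)=e^{i\beta}(2\cos\beta+t^a+t^{-a})$. It implies
$\arg Y(\pm i)=\mp\frac1\pi\int_0^\infty\theta(t)(1+t^2)^{-1}dt=\mp\beta/4$.

c) We have $\theta(t)=\beta+O(t^a)$ at zero and $\theta(t)=O(t^{-a})$ at infinity. By dominated convergence
and \eqref{sym}, as $z\to0$,
$$
\log Y(z)-\frac\beta\pi\log\Big(1+\frac1z\Big)=\frac1\pi\int_0^\infty\frac{\theta(t)-\beta\mathbf 1_{\{t<1\}}}{t+z}\,dt
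\longrightarrow\frac1\pi\int_0^\infty\frac{\theta(t)-\beta\mathbf 1_{\{t<1\}}}t\,dt=0 .
$$
Similarly, $z\log Y(z)\to\frac1\pi\int_0^\infty\theta(t)dt$ as $z\to\infty$. Integration by parts gives
$$
\int_0^\infty\log(1+wt^{-a})\,dt=\int_0^\infty\frac{aw}{t^a+w}\,dt=\frac{\pi w^{1/a}}{\sin(\pi/a)}
$$
for $w>0$, and hence for $\Re w>0$. Since $\pi/a=\pi/2-\omega$, the imaginary part at $w=e^{i\beta}$ reads
$\int_0^\infty\theta(t)dt=\pi\tan\omega=\pi\ell$.
\end{proof}

Since $\beta/\pi=a/2-1$, part c) shows that $\rho(t)=O(t^{a/2})$ at zero and $\rho(t)=O(t^{-a-1})$ at infinity. Thus
\begin{equation}\label{rho}
\int_0^\infty(t+t^{-1})|\rho(t)|\,dt<\infty .
\end{equation}
It also shows that the function $h(t):=(t+t^{-1})Y(t)\rho(t)$ is bounded and $h(0+)=\sin\beta$.

\subsection{The Laplace transform}
Let $\varphi$ be a real eigenfunction with eigenvalue $\kappa\nu^{-a}$. Put $f(x)=\varphi(x/\nu)$ for $x\in[0,\nu]$ and
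$$
m=\int_0^\nu f(x)\,dx,\qquad b=f(\nu),\qquad
F_0(z)=\int_0^\nu(e^{-zx}-1)f(x)\,dx,\qquad F_1(z)=e^{-\nu z}F_0(-z).
$$
The functions $F_0$ and $F_1$ are entire, bounded in $\Pi$ and vanish at the origin.
For $z\in\mathbb C\setminus(-\infty,0]$ define
$$
I_j(z)=\frac{\sin\beta}\pi\int_0^\infty\frac{t^{1-a}F_j(t)}{t+z}\,dt,\qquad A_0(z)=mz+I_0(z),\qquad A_1(z)=b+I_1(z).
$$
For $z\in\Pi$ the integrand is bounded by a multiple of $t^{1-a}\min(1,t)/\max(t,|z|)$, and $I_j=0$ if $a=2$. Hence, in $\Pi$,
\begin{equation}\label{I}
I_j(z)\to0\quad\text{as }z\to\infty,\qquad I_j(z)=O\big(1+|z|^{2-a}\big)\quad\text{as }z\to0 .
\end{equation}

\begin{lem}\label{lem-L}
For $z\notin\Real$ and $j=0,1$,
\begin{equation}\label{split}
z\Lambda(z)F_j(z)=A_j(-z)-e^{-\nu z}A_{1-j}(z).
\end{equation}
\end{lem}

\begin{proof}
After rescaling, \eqref{eig} becomes $\int_0^\nu R(x,y)f(y)dy=\kappa f(x)$. By \eqref{spec} this means
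$$
f(x)=\vint(e^{wx}-1)\sigma(w)F_0(w)\,dw,\qquad x\in[0,\nu],
$$
where the integral converges absolutely. Take $z$ inside either quadrant of $\Pi$, multiply by $ze^{-zx}$ and integrate
over $x$, using
$$
z\int_0^\nu e^{-zx}(e^{wx}-1)\,dx=\frac w{w-z}\big(e^{\nu(w-z)}-1\big)-e^{-\nu z}(e^{\nu w}-1).
$$
The last term contributes $-be^{-\nu z}$. Replacing $w$ with $-w$ in the term containing $e^{\nu(w-z)}$, we obtain
\begin{align*}
z\big(F_0(z)+m\big)+be^{-\nu z}
&=e^{-\nu z}\vint\frac{w\sigma(w)F_1(w)}{w+z}\,dw-\vint\frac{w\sigma(w)F_0(w)}{w-z}\,dw\\
&=-e^{-\nu z}I_1(z)+I_0(-z)+z\sigma(z)F_0(z),
\end{align*}
by \eqref{fold} and \eqref{jumps}. This is \eqref{split} for $j=0$, and it extends analytically to all $z\notin\Real$.
To get the case $j=1$, replace $z$ with $-z$ and multiply by $-e^{-\nu z}$.
\end{proof}

\subsection{The main estimate}
Let
$$
S_j(z)=A_j(z)/Y(z),\qquad P_0(z)=m(z-\ell),\qquad P_1(z)=b .
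$$
By \eqref{I} and Lemma \ref{lem-Y}\,c), in $\Pi$,
\begin{equation}\label{growth}
S_j(z)-P_j(z)\to0\quad\text{as }z\to\infty,\qquad S_j(z)=O\big(|z|^{-|\beta|/\pi}\big)\quad\text{as }z\to0,
\end{equation}
where $|\beta|/\pi<\frac12$. These bounds may depend on the eigenfunction. The next one does not.

\begin{lem}\label{lem-S}
There are constants $C$ and $\nu_*$, depending only on $H$, such that for $\nu\ge\nu_*$
$$
|S_j(z)-P_j(z)|\le C\,\frac{|m|+|b|}{\nu|z|},\qquad z\in\Pi,\quad j=0,1 .
$$
\end{lem}

\begin{proof}
Dividing \eqref{split} by $Y(-z)$ and using Lemma \ref{lem-Y}\,a), we get
$$
S_j(-z)=(z+z^{-1})Y(z)F_j(z)+e^{-\nu z}U(z)S_{1-j}(z),\qquad U(z):=\frac{(1+z^2)Y(z)^2}{z^2\Lambda(z)} .
$$
The function $U$ has no poles, it is bounded in both quadrants of $\Pi$ by Lemma \ref{lem-Y}\,c), and $[U]=-h/\pi$ by \eqref{jumps}.
Multiply this identity by $(2\pi i)^{-1}(z+w)^{-3}$ with $w>0$ and integrate along the imaginary axis.
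Apply Cauchy's formula in the left half-plane to the left hand side, and \eqref{fold} to the right hand side.
This is legitimate, since in the relevant half-plane each of the three terms is $O(|z|)$ at infinity and
$O(|z|^{-1/2})$ at the origin. The first term on the right has no jump, and so
$$
\tfrac12S_j''(w)=-\frac1\pi\int_0^\infty\frac{h(t)e^{-\nu t}S_{1-j}(t)}{(t+w)^3}\,dt .
$$
Integrating twice and identifying the affine part from \eqref{growth}, we arrive at
\begin{equation}\label{inteq}
S_j(w)=P_j(w)-\frac1\pi\int_0^\infty\frac{h(t)e^{-\nu t}S_{1-j}(t)}{t+w}\,dt .
\end{equation}
By analyticity, this holds for all $w\in\Pi$.

Fix $q\in(|\sin\beta|,1)$. As $h$ is bounded and $h(0+)=\sin\beta$, there is $\nu_*\ge1$ such that
$|h(t)|e^{-\nu t/2}\le q$ for all $t>0$ and $\nu\ge\nu_*$. The quantity
$$
J:=\max_{j=0,1}\int_0^\infty|S_j(t)|\,t^{-1/2}e^{-\nu t/2}dt
$$
is finite by \eqref{growth}. Take absolute values in \eqref{inteq} and integrate against $w^{-1/2}e^{-\nu w/2}$ over $w>0$.
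Since $\int_0^\infty w^{-1/2}(t+w)^{-1}dw=\pi t^{-1/2}$, we obtain
$$
J\le C_1(|m|+|b|)\nu^{-1/2}+qJ,
$$
where $C_1$ depends only on $H$. Now \eqref{inteq} gives, for $z\in\Pi$,
$$
|S_j(z)-P_j(z)|\le\frac{\|h\|_\infty}{\pi|z|}\,J\,\sup_{t>0}t^{1/2}e^{-\nu t/2}
\le\frac{C_1\|h\|_\infty}{1-q}\cdot\frac{|m|+|b|}{\nu|z|},
$$
as claimed.
\end{proof}

\subsection{Inversion of the Laplace transform}

\begin{lem}\label{lem-inv}
For $x\in[0,\nu]$,
\begin{equation}\label{inv}
f(x)=\frac2a\Re\big\{e^{ix}A_0(-i)\big\}+\frac1\pi\int_0^\infty\rho(t)\Big(S_0(t)e^{-tx}+S_1(t)e^{-t(\nu-x)}\Big)dt .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{rho} and \eqref{growth} both sides are continuous, so we may assume $0<x<\nu$. According to \eqref{split},
the Laplace transform of $f$ equals
$$
F_0(z)+m=G_0(-z)+e^{-\nu z}G_1(z),\qquad G_0(z):=m-\frac{A_0(z)}{z\Lambda(z)},\quad G_1(z):=-\frac{A_1(z)}{z\Lambda(z)} .
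$$
In $\Pi$, the functions $G_j$ vanish at infinity and are bounded near the origin by \eqref{I}, and
$[G_j]=\rho S_j/\pi$ by \eqref{jumps}.

The function $f$ inherits H\"older continuity from $R$, so the inversion formula along the imaginary axis holds at $x$.
As the transform is entire, we can replace the axis with a path $L$, which bypasses $\pm i$ on the right along small arcs.
Then
$$
f(x)=\frac1{2\pi i}\int_{L'}e^{-zx}G_0(z)\,dz+\frac1{2\pi i}\int_Le^{-z(\nu-x)}G_1(z)\,dz,
$$
where $L'$ is the image of $L$ under $z\mapsto-z$, directed upwards. Apply \eqref{fold}, with these indented paths, to both
integrals. The jumps give the integral in \eqref{inv}. The poles $\pm i$ lie to the right of $L'$ and to the left of $L$,
so only the first integral picks up residues. They are equal to $-e^{\mp ix}A_0(\pm i)/a$ and give the first term in \eqref{inv}.
\end{proof}

\subsection{Asymptotic analysis}
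Now let $\nu=\nu_n$ and let $\varphi=\varphi_n$ be normalized. By Proposition \ref{apriori}, $\nu=n\pi+O(1)$ and the sign of
$\varphi_n$ can be chosen so that
$$
b=\varphi_n(1)=(-1)^{n-1}\sqrt a .
$$
From here on $n$ is large and all the implied constants depend only on $H$. Put
$$
\mu=m\sqrt{1+\ell^2}\qquad\text{and}\qquad\delta=\frac\beta2-\omega=\frac{\pi(2H-1)^2}{4(2H+1)}\in\Big[0,\frac\pi4\Big),
$$
and note that $P_0(-i)=-i\mu e^{-i\omega}$.

Since $\Lambda(i)=0$, identity \eqref{split} gives $e^{i\nu}Y(-i)S_0(-i)=Y(i)S_1(i)$. By Lemmas \ref{lem-Y}\,b)
and \ref{lem-S}, this implies
\begin{equation}\label{quant}
\mu\,e^{i(\nu+\delta-\pi/2)}=b+O\big((|\mu|+|b|)/n\big).
\end{equation}
Comparing the absolute values, we find that $|\mu|=\sqrt a+O(n^{-1})$. As $\mu$ and $b$ are real, the imaginary parts
then show that
$$
\nu=(k-\tfrac12)\pi-\delta+O(n^{-1})
$$
for some integer $k$. For large $n$ this number lies strictly between $(k-1)\pi$ and $k\pi$. Therefore
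Proposition \ref{apriori}(i) forces $k=n$, which proves \eqref{nun}.

The exponential in \eqref{quant} is thus $(-1)^{n-1}+O(n^{-1})$, and so $\mu=\sqrt a+O(n^{-1})$.
Since $\int_0^1\varphi_n(x)dx=m/\nu$, this proves \eqref{ave}.

Finally, Lemmas \ref{lem-Y}\,b) and \ref{lem-S} now give
$$
\frac2aA_0(-i)=-i\sqrt2\,e^{i(\beta/4-\omega)}+O(n^{-1})
$$
and, uniformly in $t>0$,
$$
S_0(t)=\sqrt a\,\frac{t-\ell}{\sqrt{1+\ell^2}}+O\Big(\frac{t+t^{-1}}n\Big),\qquad
S_1(t)=-(-1)^n\sqrt a+O\Big(\frac1{nt}\Big).
$$
Substitute these expressions into \eqref{inv} and recall that $\varphi_n(x)=f(\nu_nx)$. By \eqref{rho}, the error terms
contribute $O(n^{-1})$ uniformly in $x\in[0,1]$, and \eqref{phin} follows for all large $n$. For each of the finitely many
remaining $n$, the function $r_n$ defined by \eqref{phin} is bounded, again by \eqref{rho}. \qed

\begin{thebibliography}{99}

\bibitem{Br} J.~C. Bronski, Small ball constants and tight eigenvalue asymptotics for fractional Brownian motions,
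{\em J. Theoret. Probab.} 16 (2003), 87--100.

\bibitem{CK} P. Chigansky and M. Kleptsyna, Exact asymptotics in eigenproblems for fractional Brownian covariance
operators, {\em Stochastic Process. Appl.} 128 (2018), 2007--2059. Formulas are quoted from arXiv:1601.05715.

\bibitem{CKNR} P. Chigansky, M. Kleptsyna, A.~I. Nazarov and N. Rastegaev, Spectral asymptotics for a class of
integro-differential equations arising in the theory of fractional-Green Gaussian processes, arXiv:2612.20942.

\bibitem{FGMP} M.~M. Fall, M. Ghimenti, A.~M. Micheletti and A. Pistoia, Generic properties of eigenvalues of the
fractional Laplacian, {\em Calc. Var. Partial Differential Equations} 62 (2023).

\bibitem{KW} M. Kwa\'snicki and J. Wszo\l a, Dirichlet--Neumann bracketing for nonlocal operators, arXiv:2609.24892.

\bibitem{LP} H. Luschgy and G. Pag\`es, Sharp asymptotics of the functional quantization problem for Gaussian processes,
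{\em Ann. Probab.} 32 (2004), 1574--1599.

\bibitem{MN} R. Musina and A.~I. Nazarov, On fractional Laplacians -- 2, arXiv:1408.3568.

\bibitem{N19} A.~I. Nazarov, Spectral asymptotics for a class of integro-differential equations arising in the theory
of fractional Gaussian processes, arXiv:1908.10299.

\bibitem{N21} A.~I. Nazarov, On comparison of fractional Laplacians, arXiv:2108.05416.

\bibitem{NN} A.~I. Nazarov and Ya.~Yu. Nikitin, Logarithmic $L_2$-small ball asymptotics for some fractional Gaussian
processes, {\em Theory Probab. Appl.} 49 (2005), 645--658.

\bibitem{P} B.~V. Pal'tsev, The asymptotics of the spectrum and eigenfunctions of convolution operators on a finite
interval with a kernel with a homogeneous Fourier transform, {\em Dokl. Akad. Nauk SSSR} 218 (1974), 28--31.

\bibitem{RS} X. Ros-Oton and J. Serra, The Pohozaev identity for the fractional Laplacian,
{\em Arch. Ration. Mech. Anal.} 213 (2014), 587--628.

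\bibitem{U} S. Ukai, Asymptotic distribution of eigenvalues of the kernel in the Kirkwood--Riseman integral equation,
{\em J. Math. Phys.} 12 (1971), 83--92.

\bibitem{Z} C. Zhang, Eigenvalues and eigenfunctions of the fractional Laplacian on the interval, arXiv:2608.23457.

\end{thebibliography}

\end{document}
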